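\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Transversality at real $\SL_n$-opers via integrating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimakis and Wentworth that the
$\SL_n$-opers on a compact Riemann surface meet the real locus transversely.
It uses only the scalar differential equation, its integrating factors, and
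one application of Stokes' theorem.
\end{abstract}

\maketitle

\section{Statement of the result}

Throughout, $X$ is a closed Riemann surface whose genus $g$ is at least two,
$K$ is its canonical bundle, and $n\geq 2$. We write $\M_n$ for the moduli
space of flat $\SL_n(\CC)$-connections on $X$. Its irreducible points form a
complex manifold $\M_n^{irr}$. Complex conjugation acts antiholomorphically
on $\M_n$, and the points that it fixes make up the \emph{real locus}
$\M_n^\RR$. The $\SL_n$-opers form a complex submanifold
$\Op_n\subset\M_n^{irr}$ of half the dimension \cite{BD,Wentworth}, and an
oper is called \emph{real} if it lies in $\M_n^\RR$.

Faltings \cite{Faltings} showed that real opers are isolated when $n=2$.
Etingof, Frenkel and Kazhdan conjectured the same in general
\cite[Conj.\ 1.11(1)]{EFK23}, and Wakabayashi \cite{Wakabayashi} treated opers
induced from rank two. For arbitrary $n$, Dimakis and Wentworth \cite{DW}
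established the two statements below\footnote{They report that Etingof
announced a proof of Corollary \ref{cor:main} and shared a preprint with them.
We have not seen that preprint, and so cannot compare its method with ours.}.
Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
At every real oper, $\Op_n$ and $\M_n^\RR$ meet transversely.
\end{theorem}

\begin{corollary}\label{cor:main}
The real opers form a discrete subset of $\M_n^{irr}$.
\end{corollary}

The idea is as follows. A real oper, viewed as a scalar differential operator
$D$, has a single-valued smooth solution $F$. If $D+tP$ stays real to first
order, then $F$ deforms with it, and so $PF=-D\dot F$. But $\ol{PF}$ is an
integrating factor for $D$. Hence $|PF|^2$ is exact and must vanish, and this
forces $P=0$.

The density $|PF|^2$ is the one that appears in \cite[Prop.\ 3.3]{DW}, and the
use of such a positive integral goes back to Faltings. In \cite{DW} the density
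is obtained by a trace computation from a hermitian form on the cohomology of
the adjoint bundle. Here we need neither that form and its properties (Lemmas
3.1 and 3.2 there), nor the trace computation, nor the sign attached to the
real structure (Proposition 2.2). The nondegeneracy argument of \cite{DW}, by
repeated differentiation and an induction with the companion matrix (Lemma
3.4), is replaced by reading off one leading coefficient. All components of
$\Op_n$ are treated at once. Two of our tools are borrowed. Integrating factors
are due to Lagrange (see \cite[Ch.\ V]{Ince}). Single-valued solutions built
from holomorphic and antiholomorphic ones, and integration by parts for such
sections, are basic to the work of Etingof, Frenkel and Kazhdan
\cite[\S\S 2.4--2.5]{EFK19}, \cite[\S 1.4]{EFK23}.

\section{Preliminaries}

This section fixes notation and recalls standard facts.

\subsection{Flat connections and the real locus}\label{sec:flat}

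Let $\Gamma$ be the deck group of the universal cover $\widetilde X\to X$. The
irreducible representations $\rho:\Gamma\to\SL_n(\CC)$ form a manifold, and the
map $\rho\mapsto[\rho]$ onto $\M_n^{irr}$ is a submersion whose fibers are the
conjugacy classes \cite[\S 1]{Goldman}. Complex conjugation is the map
$[\rho]\mapsto[\ol\rho]$. As for any antiholomorphic involution, its fixed set
in $\M_n^{irr}$ is a submanifold of half the real dimension.

Let $\rho_t$, $t\in\RR$, be a smooth path of irreducible representations such
that $[\rho_t]$ meets $\M_n^\RR$ tangentially at $t=0$. Then there is a smooth
path $C_t$ in $\SL_n(\CC)$ with
\begin{equation}\label{eqn:real}
C_t\,\rho_t(\gamma)=\ol{\rho_t(\gamma)}\,C_t+O(t^2)
\qquad\text{for each }\gamma\in\Gamma .
\end{equation}
Indeed, choose $C_0$ with $C_0^{-1}\ol{\rho_0}\,C_0=\rho_0$. The paths
$C_0^{-1}\ol{\rho_t}\,C_0$ and $\rho_t$ have the same initial velocity in
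$\M_n^{irr}$. The difference of their derivatives at $t=0$ is therefore
$A\rho_0-\rho_0A$ for some $A\in\mathfrak{sl}_n(\CC)$, and we take
$C_t=C_0e^{tA}$.

\subsection{Opers}\label{sec:opers}

We use the description of opers by scalar operators \cite[\S 2]{BD}. A
component of $\Op_n$ corresponds to a holomorphic line bundle $L$ for which
$L^nK^{n(n-1)/2}$ is trivial. It is parametrized by the affine space of
holomorphic differential operators $D:L\to LK^n$ of the local form
$$
D=\partial^n+Q_2\,\partial^{n-2}+\dots+Q_n,\qquad \partial=\partial/\partial z .
$$
Here $z$ is a coordinate, and $L$ is given a frame $e$ with
$e^n\,dz^{n(n-1)/2}$ constant. All local formulas below refer to the frames
induced by $e$ and $dz$. Every tangent vector to $\Op_n$ at $D$ is thus the
velocity of a line of opers $D+tP$, where $P:L\to LK^n$ has order less than
$n$.

Let $y$ be a column whose entries $y_1,\dots,y_n$ are a basis of the
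holomorphic solutions of $D$ on $\widetilde X$. The point of $\M_n^{irr}$
defined by $D$ is $[\rho]$, where
$$
\gamma^*y=\rho(\gamma)\,y,\qquad\gamma\in\Gamma .
$$
The Wronskian matrix $(\partial^ky_j)$, $0\leq k<n$, is everywhere invertible.
In other words:
\begin{itemize}
\item[(W)] \emph{A holomorphic differential operator of order less than $n$ is
determined by its values on $y_1,\dots,y_n$, and these may be any holomorphic
sections of the target.}
\end{itemize}

Set $N=L^{-1}K^{1-n}$. Since $\partial$ commutes with multiplication by
antiholomorphic functions, a holomorphic differential operator $L\to L'$ also
maps smooth sections of $L\otimes\ol N$ to smooth sections of $L'\otimes\ol N$,
by the same local formula.

\section{Proof of the main theorem}

\subsection{Integrating factors}

In this subsection $D$ is any oper, with $y$ and $\rho$ as above. By (W), there
are unique holomorphic operators $R_i:L\to\mathcal O$ on $\widetilde X$, of
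order less than $n$, such that
$$
R_i\,y_j=\delta_{ij} .
$$
Let $u_i$ be the coefficient of $\partial^{n-1}$ in $R_i$. Being a symbol of
order $n-1$, it is a holomorphic section of $N$. The operator
$\partial\circ R_i-u_iD$ has order less than $n$ and kills every $y_j$, so (W)
gives
\begin{equation}\label{eqn:factor}
\partial\circ R_i=u_iD .
\end{equation}
That is, the $u_i$ are integrating factors for $D$. By uniqueness, the rows
$R=(R_1,\dots,R_n)$ and $u=(u_1,\dots,u_n)$ transform dually to $y$:
\begin{equation}\label{eqn:dual}
\gamma^*R=R\,\rho(\gamma)^{-1},\qquad \gamma^*u=u\,\rho(\gamma)^{-1} .
\end{equation}

\begin{proposition}\label{prop:vanishing}
Let $w$ be a column of $n$ holomorphic sections of $LK^n$ on $\widetilde X$
with $\gamma^*w=\ol{\rho(\gamma)}\,w$ for all $\gamma\in\Gamma$. If
$\ol u\,w=Df$ for a smooth section $f$ of $L\otimes\ol N$ on $X$, then $w=0$.
\end{proposition}

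\begin{proof}
Consider the operator $S=\sum_i\ol{w_i}\,R_i$. It is $\Gamma$-invariant by
\eqref{eqn:dual}. Hence $Sf$ is a section of $\ol{LK^n}\otimes\ol N=\ol K$ on
$X$, that is, a $(0,1)$-form. Since the $\ol{w_i}$ are antiholomorphic,
\eqref{eqn:factor} gives
\begin{equation}\label{eqn:S}
\partial\circ S=(u\,\ol w)\,D=\ol{Df}\cdot D .
\end{equation}
Applying this to $f$, we find
$$
d(Sf)=|Df|^2\,dz\wedge d\bar z ,
$$
so $Df=0$ by Stokes' theorem. Now \eqref{eqn:S} reads $\partial\circ S=0$. If
$S$ were nonzero in some chart, with leading term $a\,\partial^m$, then
$\partial\circ S$ would have leading term $a\,\partial^{m+1}$. Therefore $S=0$,
and $\ol{w_j}=Sy_j=0$ for every $j$.
\end{proof}

\subsection{Conclusion of the proof}

Let $D$ be a real oper, and suppose that the line of opers $D_t=D+tP$,
$t\in\RR$, is tangent to $\M_n^\RR$ at $t=0$. We show that $P=0$.

Choose a basis $y_t$ of solutions of $D_t$ whose initial data at a base point
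of $\widetilde X$ do not depend on $t$. The column $y_t$, its monodromy
$\rho_t$, and its row of integrating factors $u_t$ are then smooth in $t$. With
$C_t$ as in \eqref{eqn:real}, define a section of $L\otimes\ol N$ on
$\widetilde X$ by
$$
F_t=\ol{u_t}\,C_t\,y_t .
$$
We drop the subscript at $t=0$, and a dot denotes the derivative there. By
\eqref{eqn:dual} and \eqref{eqn:real},
$$
\gamma^*F_t=\ol{u_t}\;\ol{\rho_t(\gamma)}^{\,-1}C_t\,\rho_t(\gamma)\,y_t
=F_t+O(t^2),
$$
so $\dot F$ descends to $X$. Since $\ol{u_t}$ is antiholomorphic, $D_tF_t=0$
for all $t$. Differentiating at $t=0$ gives
$$
-D\dot F=PF=\ol u\,(C\,Py).
$$
The column $w=C\,Py$ is holomorphic, and
$\gamma^*w=C\rho(\gamma)Py=\ol{\rho(\gamma)}\,w$. Proposition
\ref{prop:vanishing}, with $f=-\dot F$, shows that $w=0$. Thus $Py=0$, and
$P=0$ by (W).

The tangent spaces of $\Op_n$ and $\M_n^\RR$ at $D$ therefore meet only in
zero. Each has half the real dimension of $\M_n^{irr}$, so they are
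complementary, which is Theorem \ref{thm:main}. A transverse intersection of
submanifolds of complementary dimensions consists of isolated points, which is
Corollary \ref{cor:main}. \qed

\begin{remark}
Proposition \ref{prop:vanishing} does not assume that $D$ is real, and so it
has a global consequence as well: \emph{if two opers $D$ and $\hat D$ in the
same component define complex conjugate points of $\M_n$, then $D=\hat D$.} To
see this, choose a basis $\hat y$ of solutions of $\hat D$ with monodromy
$\ol\rho$, and take $f=\ol u\,\hat y$ and $w=D\hat y$. The proposition gives
$D\hat y=0$. Hence $D-\hat D$ kills $\hat y$, and it vanishes by (W).
\end{remark}

\subsection*{AI declaration}
This note was written by an AI system. Its proofs have not been checked by a
proof assistant.

\end{document}
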